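\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota}{Notations}

\begin{document}

\title{An elementary proof of the homological smoothness of Hopf-Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Le Clainche's theorem that a faithfully flat $H$-Galois extension of an algebra $B$ inherits homological smoothness from $H$ and $B$. It uses only tensor products and mapping cones, needs only one-sided flatness, and makes no assumption on the antipode.
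\end{abstract}

\section{Introduction}

Homological smoothness of an algebra $A$ means that the bimodule $A$ can be resolved, in finitely many steps, by finitely generated projective bimodules. Le Clainche \cite[Theorem 1.1]{LC} proved that this property passes from $H$ and $B$ to any $H$-Galois extension $B\subset A$, provided that $H$ has bijective antipode and that $A$ is faithfully flat over $B$ on both sides. The purpose of this note is to derive that theorem directly from the definition of a Galois extension.

We obtain it in the following stronger form, where $\cd$ is the projective dimension of an algebra as a bimodule over itself.

\begin{thm}\label{main}
Let $H$ be any Hopf algebra, and let $B\subset A$ be an $H$-Galois extension with $A$ flat over $B$ on at least one side. Suppose that $H$ and $B$ are homologically smooth. Then so is $A$, and $\cd(A)\leq \cd(B)+\cd(H)$.
\end{thm}

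Earlier cases include Galois objects, treated by Yu \cite{Yu}, and smash products, treated by Liu, Wu and Zhu \cite{LWZ} and by Le Meur \cite{LM}. The general proof in \cite{LC} combines both of \c{S}tefan's spectral sequences \cite{St}, the Bieri-Eckmann finiteness criterion \cite{BE}, and a projectivity theorem of Schauenburg and Schneider \cite{SS}. Zhu's work on the skew Calabi-Yau property \cite{Zhu} uses \c{S}tefan's theorem in the derived form
\[\RHom_{A^e}(A,-)\simeq \RHom_{H^{op}}\bigl(k,\RHom_{B^e}(B,-)\bigr),\]
which holds when $A$ is flat over $B$ on both sides. This formula offers a second route to smoothness, through the characterization of perfect complexes as compact objects (as we recall it, this is the method of \cite{LWZ}). We therefore claim no priority for the removal of faithfulness.

Both routes make $H$ act on the Hochschild (co)homology of $B$, compute a composite of derived functors, and then recover a finite resolution from an abstract criterion. None of these three steps is needed. Our proof consists of two observations about the $A$-bimodule $A\otimes_BA$:
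\begin{enumerate}
\item since $B$ is smooth, $A\otimes_BA$ has a finite resolution by finitely generated projective bimodules;
\item since $H$ is smooth, $A$ has a finite resolution by direct summands of finite direct sums of copies of $A\otimes_BA$.
\end{enumerate}
Mapping cones then assemble these into the required resolution of $A$.

The tools themselves are not new. The second observation uses a functor $V\mapsto A\otimes V$ from $H$-modules to $A$-bimodules, which serves in \cite[Section 2.3]{Zhu} to derive \c{S}tefan's theorem and is standard for Galois objects (see \cite{Yu} and \cite[Section 3]{Bi}). Resolving the terms of a resolution is Wall's approach to group extensions \cite{Wall}. Liu, Nie, Zhou and Zhu \cite{LNZZ} also build a bimodule resolution of $A$ out of two resolutions, in order to study cup products, and for this they resolve $B$ over the Ehresmann-Schauenburg bialgebroid. The point here is that smoothness requires no compatibility between $H$ and the resolution of $B$.

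Section \ref{prelim} proves, for completeness, the two standard facts on resolutions that we use. Section \ref{HG} describes the functor. Theorem \ref{main} is proved in Section \ref{smooth}, and Section \ref{example} carries out the construction for an extension that is not faithfully flat.

\begin{nota}
Algebras are unital over a field $k$, and $\otimes=\otimes_k$. Bimodules over an algebra $R$ are viewed as left modules over $R^e=R\otimes R^{op}$, so that the free bimodule of rank one is $R\otimes R$ with the outer actions. If $H$ is a Hopf algebra, $k_\varepsilon$ is the right $H$-module given by the counit $\varepsilon$. A right coaction is written $\rho(a)=a_{(0)}\otimes a_{(1)}$.
\end{nota}

\section{Homological preliminaries}\label{prelim}

\begin{defi}
For an algebra $R$ and an integer $m\geq0$, let $\F_m(R)$ be the class of $R$-modules $M$ for which there is an exact sequence
\[0\to P_m\to\cdots\to P_0\to M\to 0\]
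with every $P_i$ finitely generated projective (possibly zero). The algebra $R$ is \textit{homologically smooth} if $R\in\F_m(R^e)$ for some $m$.
\end{defi}

If $R$ is homologically smooth, one can take $m=\cd(R)$. Indeed, for this value of $m$, the $m$-th syzygy of a resolution as above is finitely generated and projective, so the resolution can be truncated there.

\begin{prop}\label{closure}
Let $R$ be an algebra, and write $\F_m=\F_m(R)$.
\begin{enumerate}[label=(\roman*)]
\item The class $\F_m$ is closed under finite direct sums and direct summands.
\item If $0\to M_n\to\cdots\to M_0\to M\to0$ is exact and every $M_i$ lies in $\F_m$, then $M\in\F_{m+n}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The claim on sums is clear. For summands we use induction on $m$, the case $m=0$ being clear. Let $m\geq 1$ and write $M\oplus M'=P/L$ with $P\in\F_0$ and $L\in\F_{m-1}$. The preimages $K,K'\subset P$ of $M,M'$ satisfy $K+K'=P$ and $K\cap K'=L$. This gives an exact sequence $0\to L\to K\oplus K'\to P\to0$, which splits. Hence $K\oplus K'\simeq L\oplus P\in\F_{m-1}$. By induction $K'\in\F_{m-1}$, and so $M\simeq P/K'\in\F_m$.

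(ii) We use induction on $n$, the case $n=0$ being clear. For $n\geq1$, the module $K=\Ker(M_0\to M)$ lies in $\F_{m+n-1}$ by induction. Take finitely generated projective resolutions $X_\bullet\to K$ and $Y_\bullet\to M_0$ of lengths $m+n-1$ and $m$, and lift the inclusion $K\subset M_0$ to a chain map $X_\bullet\to Y_\bullet$. Its mapping cone has finitely generated projective terms $Y_i\oplus X_{i-1}$, which vanish for $i>m+n$. By the long exact homology sequence, the cone is a resolution of $M_0/K\simeq M$.
\end{proof}

\begin{prop}\label{onesided}
Let $R$ be an algebra, let $P_\bullet\to R$ be a resolution by finitely generated projective bimodules, and let $N$ be a right $R$-module. Then $N\otimes_RP_\bullet$ is a projective resolution of the right $R$-module $N$. Its terms are finitely generated if $\dim_kN<\infty$.
\end{prop}

\begin{proof}
All terms of the exact sequence $\cdots\to P_0\to R\to0$ are projective left $R$-modules. It therefore splits as a sequence of left modules, and stays exact after applying $N\otimes_R-$. The other claims hold because $N\otimes_R(R\otimes R)\simeq N\otimes R$ is a free right $R$-module of rank $\dim_kN$.
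\end{proof}

\section{Hopf-Galois extensions}\label{HG}

Let $H$ be a Hopf algebra and let $A$ be a right $H$-comodule algebra, so that the coaction $\rho:A\to A\otimes H$ is an algebra map. Put $B=\{a\in A\mid\rho(a)=a\otimes1\}$.

\begin{defi}
The extension $B\subset A$ is \textit{$H$-Galois} when the map
\[\beta:A\otimes_BA\longrightarrow A\otimes H,\qquad x\otimes_By\longmapsto xy_{(0)}\otimes y_{(1)}\]
is a bijection.
\end{defi}

For a right $H$-module $V$, we follow \cite{Bi} and write $A\odot V$ for the space $A\otimes V$ with the actions
\[a\cdot(x\otimes v)\cdot a'=axa'_{(0)}\otimes va'_{(1)}\qquad(a,a',x\in A,\ v\in V).\]
This is an $A$-bimodule because $\rho$ is an algebra map. If $f$ is a map of right $H$-modules, then $\id_A\otimes f$ is a map of bimodules.

\begin{prop}\label{functor}
The functor $A\odot-$ is additive and exact, and $A\odot k_\varepsilon\simeq A$ as bimodules. If $B\subset A$ is $H$-Galois, then $A\odot H\simeq A\otimes_BA$ as bimodules.
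\end{prop}

\begin{proof}
Tensoring over a field is additive and exact. The first isomorphism follows from the counit axiom $a_{(0)}\varepsilon(a_{(1)})=a$. The second is given by $\beta$, since
\[\beta(ax\otimes_Bya')=axy_{(0)}a'_{(0)}\otimes y_{(1)}a'_{(1)}=a\cdot\beta(x\otimes_By)\cdot a'.\qedhere\]
\end{proof}

\section{Smoothness of Hopf-Galois extensions}\label{smooth}

We treat $A\otimes_BA$ first. The Hopf algebra plays no role in this step.

\begin{prop}\label{induced}
Let $B$ be a subalgebra of an algebra $A$, with $A$ flat over $B$ on at least one side. If $B\in\F_m(B^e)$, then $A\otimes_BA\in\F_m(A^e)$.
\end{prop}

\begin{proof}
Let $P_\bullet\to B$ be a resolution of length $m$ by finitely generated projective $B$-bimodules. By Proposition \ref{onesided}, $A\otimes_BP_\bullet$ is a projective resolution of the right $B$-module $A$. The complex of $A$-bimodules $A\otimes_BP_\bullet\otimes_BA$ thus has homology $\tor^B_\bullet(A,A)$, so by flatness it is a resolution of $A\otimes_BA$. Its terms are finitely generated projective, because $A\otimes_B(B\otimes B)\otimes_BA\simeq A\otimes A$.
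\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\cd(B)$ and $n=\cd(H)$. Proposition \ref{onesided}, with $R=H$ and $N=k_\varepsilon$, gives an exact sequence
\[0\to V_n\to\cdots\to V_0\to k_\varepsilon\to0\]
of right $H$-modules in which each $V_i$ is a direct summand of $H^{r_i}$ for some integer $r_i$. By Proposition \ref{functor},
\begin{equation}\label{res}
0\to A\odot V_n\to\cdots\to A\odot V_0\to A\to0
\end{equation}
is an exact sequence of $A$-bimodules, and $A\odot V_i$ is a direct summand of $(A\otimes_BA)^{r_i}$. Hence $A\odot V_i\in\F_m(A^e)$, by Propositions \ref{induced} and \ref{closure}(i). Proposition \ref{closure}(ii) now gives $A\in\F_{m+n}(A^e)$, which proves both assertions.
\end{proof}

\begin{rem}
Flatness was used only to ensure that $\tor_i^B(A,A)=0$ for $i>0$, so it can be replaced by this condition. The antipode was never used, so $H$ may be any homologically smooth bialgebra.
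\end{rem}

\section{An example}\label{example}

The proof gives a recipe for a resolution of $A$. We apply it to the classical map from $\mathrm{SL}_2$ to the plane that sends a matrix to its first column (compare the discussion of flat extensions in \cite[Section 2]{Zhu}). Let $H=k[t]$ with $t$ primitive, and give the domain $A=k[a,b,c,d]/(ad-bc-1)$ the coaction
\[\rho(a)=a\otimes1,\quad\rho(c)=c\otimes1,\quad\rho(b)=b\otimes1+a\otimes t,\quad\rho(d)=d\otimes1+c\otimes t.\]

\begin{prop}
The algebra $A$ is a flat $H$-Galois extension of $B=k[a,c]$ that is not faithfully flat. It has a free bimodule resolution of length $3$, with ranks $1,3,3,1$.
\end{prop}

\begin{proof}
We have $A[a^{-1}]=k[a^{\pm1},c][b]$ and $A[c^{-1}]=k[a,c^{\pm1}][d]$. In each case the coaction translates the last variable by an invertible multiple of $t$. The coinvariants of these two algebras are therefore $k[a^{\pm1},c]$ and $k[a,c^{\pm1}]$, and intersecting them gives $B=k[a,c]$. The same description shows that $A$ is flat over $B$, and that $\beta$ is bijective, after inverting $a$ or $c$. Since $aA+cA=A$, both properties hold before inverting. This equality also shows that $A$ is not faithfully flat over $B$.

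Now take the resolution $0\to H\xrightarrow{\,t\,}H\to k_\varepsilon\to0$. As $\beta(d\otimes_Bb-b\otimes_Bd)=1\otimes t$, the sequence \eqref{res} becomes
\[0\to A\otimes_BA\xrightarrow{\ \partial\ }A\otimes_BA\to A\to0,\qquad\partial(1\otimes_B1)=d\otimes_Bb-b\otimes_Bd.\]
As in Proposition \ref{induced}, the Koszul bimodule resolution of $B$ induces a free resolution of $A\otimes_BA$ with ranks $1,2,1$. Lift $\partial$ to an endomorphism of this resolution. Its cone is a free resolution of $A$ with ranks $1,3,3,1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
{\sc Bichon, J.}
\newblock Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case.
\newblock arXiv:2602.12731.

\bibitem{BE}
{\sc Bieri, R., and Eckmann, B.}
\newblock Finiteness properties of duality groups.
\newblock {\em Comment. Math. Helv. 49\/} (1974), 74--83.

\bibitem{LC}
{\sc Le~Clainche, J.}
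\newblock Homological smoothness of Hopf-Galois extensions.
\newblock arXiv:2412.04365.

\bibitem{LM}
{\sc Le~Meur, P.}
\newblock Smash products of Calabi-Yau algebras by Hopf algebras.
\newblock {\em J. Noncommut. Geom. 13}, 3 (2019), 887--961.

\bibitem{LNZZ}
{\sc Liu, L., Nie, H., Zhou, G., and Zhu, R.}
\newblock \c{S}tefan spectral sequence for faithfully flat Hopf Galois extensions is multiplicative.
\newblock arXiv:2608.20900.

\bibitem{LWZ}
{\sc Liu, L.-Y., Wu, Q.-S., and Zhu, C.}
\newblock Hopf action on Calabi-Yau algebras.
\newblock In {\em New trends in noncommutative algebra}, vol.~562 of {\em Contemp. Math.} Amer. Math. Soc., Providence, RI, 2012, pp.~189--209.

\bibitem{SS}
{\sc Schauenburg, P., and Schneider, H.-J.}
\newblock On generalized Hopf Galois extensions.
\newblock {\em J. Pure Appl. Algebra 202}, 1-3 (2005), 168--194.

\bibitem{St}
{\sc \c{S}tefan, D.}
\newblock Hochschild cohomology on Hopf Galois extensions.
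\newblock {\em J. Pure Appl. Algebra 103}, 2 (1995), 221--233.

\bibitem{Wall}
{\sc Wall, C. T.~C.}
\newblock Resolutions for extensions of groups.
\newblock {\em Proc. Cambridge Philos. Soc. 57\/} (1961), 251--255.

\bibitem{Yu}
{\sc Yu, X.}
\newblock Hopf-Galois objects of Calabi-Yau Hopf algebras.
\newblock {\em J. Algebra Appl. 15}, 10 (2016), 1650194.

\bibitem{Zhu}
{\sc Zhu, R.}
\newblock Skew Calabi-Yau property of faithfully flat Hopf Galois extensions.
\newblock arXiv:2501.02830.

\end{thebibliography}

\end{document}
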